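\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand\calS{{\mathcal S}}
\newcommand\calH{{\mathcal H}}
\newcommand{\deffont}[1]{{\textit{\textbf{#1}}}}

\begin{document}

\title{Complexity of links and surgery along spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pervova and Petronio proved that a link in a closed orientable
$3$-manifold has the same complexity as any of its $(0,2)$-roots, and they
deduced the additivity properties of complexity under connected sum. Their
argument rests on the existence and uniqueness theorems for roots. We give
a short self-contained proof that uses no decomposition theorem, showing
directly that a single surgery along an unsplittable sphere preserves
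complexity.
\end{abstract}

\section*{Introduction}

To show that Matveev's complexity $c$ is unchanged when a $3$-manifold is cut
along a sphere and capped off, one needs two inequalities. The first comes
from gluing spines, and it holds for every sphere. The second comes from
cutting a spine, and it requires the sphere to be normal. The difficulty is
that normalization may change the sphere, and with it the result of the
surgery. Matveev~\cite{Ma} overcame this by means of the uniqueness of the
decomposition into primes.

Pervova and Petronio~\cite{PP} solved the same problem for pairs $X=(M,L)$,
with $L$ a link in a closed orientable $3$-manifold $M$. Their main
results~\cite[Theorems 4.6--4.8]{PP} are the following:
\begin{itemize}
\item Every $(0,2)$-root of $X$ has complexity $c(X)$;
\item Complexity is additive under connected sum away from the links;
\item It is additive under connected sum along the links, provided that no
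sphere in either summand meets the link transversely in exactly one point.
\end{itemize}
In place of the prime decomposition they use the root theory of Hog-Angeloni
and Matveev~\cite{HM}. They need its finiteness theorem, to obtain a root
by surgery along normal spheres, and its uniqueness theorem, which they
adapt to $(0,2)$-roots, to compare that root with any other. The later
treatment of Pervova, Petronio, and Sasso~\cite{PPS} has the same
foundation.

We will show that root theory can be dispensed with, because the first
inequality already controls what happens during normalization. Write
$X_\calS$ for the result of surgery along a system of spheres $\calS$, and
suppose that an unsplittable sphere $\Sigma$ compresses to
$\Sigma_1\cup\Sigma_2$. After surgery along \emph{both} new spheres,
$\Sigma$ is trivial. Hence
$$c(X_\Sigma)\leqslant c(X_{\Sigma\cup\Sigma_1\cup\Sigma_2})
=c(X_{\Sigma_1\cup\Sigma_2}).$$
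So if we normalize $\Sigma$, discarding only trivial spheres on the way, we
reach a normal system $\calS$ with
$$c(X)\leqslant c(X_\Sigma)\leqslant c(X_\calS)\leqslant c(X).$$
The three results above follow at once. For empty links one recovers
Matveev's additivity theorem for closed orientable manifolds without using
the Kneser--Milnor theorem. The uniqueness of roots is neither used nor
reproved here.

Our contribution is the middle inequality, and the use made of it. The outer
two go back to~\cite{Ma} and appear for links
in~\cite[Propositions 4.2 and 4.3]{PP}. The normalization moves are
Haken's, as adapted to orbifolds by Petronio~\cite{Pe}. The device of
comparing two disjoint spheres through the surgery along both is taken from
the uniqueness proofs in~\cite{HM}. We nevertheless prove all we need,
assuming only basic piecewise-linear topology~\cite{RS} and Alexander's
theorem that a sphere in a $3$-ball bounds a ball.

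\section{Link-pairs, spheres, and surgery}

This section fixes the terminology, which agrees with~\cite{PP,Pe}.

\paragraph{Spines and complexity}
A \deffont{link-pair} $X=(M,L)$ consists of a closed orientable $3$-manifold
$M$, possibly disconnected, and a link $L\subset M$, possibly empty. All
isotopies preserve $L$. A ball in $M$ is \deffont{trivial} if it misses $L$
or meets it in one unknotted proper arc.

Let $K_4$ be the complete graph on four nodes. A compact polyhedron $P$ is
\deffont{simple} if the links of all its points embed in $K_4$, and its
\deffont{vertices} are the points with link homeomorphic to $K_4$. A simple
$P\subset M$ is a \deffont{spine} of $X$ if $L$ crosses $P$ transversely at
surface points, and removing an open regular neighbourhood of $P$ leaves a
disjoint union of trivial balls. The least number of vertices of a spine is
the \deffont{complexity} $c(X)$. It is clearly additive under disjoint union.

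\paragraph{Surgery}
An \deffont{i-sphere} is a sphere in $M$ transverse to $L$ and meeting it in
$i$ points. It is \deffont{trivial} if it bounds a trivial ball. A
\deffont{system} is a finite, possibly empty, disjoint union $\calS$ of
$0$- and $2$-spheres. \deffont{Surgery} along $\calS$ cuts $X$ along $\calS$
and fills each boundary sphere with a trivial ball, called a \deffont{cap}.
The resulting link-pair is denoted by $X_\calS$. The components of $\calS$
can be treated one at a time, in any order.

Surgery along a trivial sphere adds to $X$ a copy of $(S^3,\emptyset)$ or of
$(S^3,\textrm{unknot})$. Each of these has a sphere as a spine, so
\begin{equation}\label{trivial:eq}
c(X_\Sigma)=c(X)\qquad\textrm{if $\Sigma$ is trivial in $X$.}
\end{equation}

\paragraph{Unsplittable spheres}
Let $\Sigma$ be an $i$-sphere and let $D$ be a disc missing $L$ with
$D\cap\Sigma=\partial D$. To \deffont{compress} $\Sigma$ along $D$ is to
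replace a thin annulus around $\partial D$ by two parallel copies of $D$,
which produces two spheres. We call $\Sigma$ \deffont{splittable} if for some
$D$ both of them meet $L$. In particular, $0$-spheres are unsplittable.

\begin{lemma}\label{split:lem}
A $2$-sphere $\Sigma$ is splittable if and only if some component $K$ of $L$
meets both $\Sigma$ and a $1$-sphere.
\end{lemma}

\begin{proof}
A compression that splits $\Sigma$ produces such a $1$-sphere. Conversely,
suppose that $K$ exists and that $\Sigma$ is unsplittable. Choose a
$1$-sphere $\Omega$ that meets $K$ and crosses $\Sigma$ transversely, away
from $L$, in as few circles as possible.

If $\Omega\cap\Sigma\neq\emptyset$, then $\Omega$ contains at least two
innermost discs, and one of them misses $L$. As $\Sigma$ is unsplittable, the
boundary of this disc also bounds a disc in $\Sigma$ missing $L$. Compressing
$\Omega$ along an innermost subdisc of the latter gives a $1$-sphere that
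contradicts the choice of $\Omega$. So $\Omega\cap\Sigma=\emptyset$. Now
remove from $\Omega$ a small disc around $\Omega\cap K$, and attach a thin
tube following $K$ until it first reaches $\Sigma$. This gives a disc that
splits $\Sigma$, a contradiction.
\end{proof}

It follows that compressing an unsplittable $i$-sphere, with $i\in\{0,2\}$,
gives a $0$-sphere and an \emph{unsplittable} $i$-sphere.

\section{Complexity under compression of spheres}

We first prove the gluing inequality, and then deduce from it the key step
of our argument.

\paragraph{Gluing spines}
The next result holds for splittable spheres too.

\begin{prop}\label{glue:prop}
For every system $\calS$ in a link-pair $X$ one has
$c(X)\leqslant c(X_\calS)$.
\end{prop}

\begin{proof}
By induction we can assume that $\calS$ is a single $i$-sphere $\Sigma$. Let
$P$ be a spine of $X_\Sigma$ with $c(X_\Sigma)$ vertices. We can suppose that
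$P$ has surface points in each component of the manifold: where $P$ is a
graph, attach to it a small triangle by a corner. We can also suppose that
$P$ meets each component of the link at least twice: it does so at least
once, and we can add to $P$ the boundary of a small ball around an
intersection point. Neither operation creates vertices.

The caps $B_1$ and $B_2$ are regular neighbourhoods in the pair $X_\Sigma$ of
two points, which lie on the link exactly when $i=2$. After an isotopy they
are therefore small neighbourhoods of two surface points of $P$, so that
$P\cap B_j$ is an equatorial disc of $B_j$, with boundary $C_j$. We recover
$X$ by removing the interiors of the caps and identifying their boundaries
to $\Sigma$. If $i=2$, each $C_j$ separates the two points of $\Sigma\cap L$.
So for either value of $i$ we can make $C_1$ and $C_2$ disjoint on $\Sigma$,
by an isotopy of $P$ near $\partial B_2$.

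Then $Q=\big(P\setminus(B_1\cup B_2)\big)\cup\Sigma$ is a simple polyhedron in
$X$ with the same vertices as $P$, because $C_1$ and $C_2$ are just triple
circles of $Q$. The exterior of $Q$ in $X$ is that of $P\cup B_1\cup B_2$ in
$X_\Sigma$, which is homeomorphic as a pair to that of $P$. Hence $Q$ is a
spine of $X$.
\end{proof}

\paragraph{Moves on unsplittable systems}
Call a system \deffont{unsplittable} if all its components are. By
Lemma~\ref{split:lem}, this property is preserved by the following
\deffont{moves}:
\begin{itemize}
\item Isotopy;
\item Deletion of a component that bounds a trivial ball missing the other
components;
\item Compression of a component along a disc missing the other components,
with both resulting spheres retained.
\end{itemize}

\begin{prop}\label{moves:prop}
If $\calS'$ is obtained by moves from an unsplittable system $\calS$, then
$c(X_\calS)\leqslant c(X_{\calS'})$.
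\end{prop}

\begin{proof}
It suffices to consider the deletion or compression of one component
$\Sigma$. We claim that $\calS'$ can be taken disjoint from $\Sigma$, in such
a way that $\Sigma$ is trivial in $X_{\calS'}$. This is clear for a deletion.

For a compression along $D$, let $W$ be the union of a thin collar
$\Sigma\times[0,1]$, on the side of $D$, and a thickening of $D$. Then
$\partial W=\Sigma\cup\Sigma_1\cup\Sigma_2$, where $\Sigma_1$ and $\Sigma_2$
are the new spheres up to isotopy. One of them, say $\Sigma_2$, is a
$0$-sphere. Its cap and the thickened $D$ together form a ball that misses
the link and meets the collar in a disc. So capping $W$ along $\Sigma_2$
gives a product pair between $\Sigma$ and $\Sigma_1$, and capping along
$\Sigma_1$ as well gives a trivial ball bounded by $\Sigma$. This proves the
claim.

Since $\calS\subset\calS'\cup\Sigma$, we can apply
Proposition~\ref{glue:prop} to the pair $X_\calS$, and
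then~(\ref{trivial:eq}) to the pair $X_{\calS'}$, to get
$c(X_\calS)\leqslant c(X_{\calS'\cup\Sigma})=c(X_{\calS'})$.
\end{proof}

\section{Normal systems}

This section contains the classical part of the proof, in the language of
islands and bridges of~\cite{MaBook}.

\paragraph{Handle decompositions}
We write a $k$-handle as $D^k\times D^{3-k}$, with \deffont{cocore}
$\{0\}\times D^{3-k}$. As usual, handles of equal index are disjoint, and the
attaching annulus of a $2$-handle consists of rectangles
$(\textrm{arc})\times D^1$ lying alternately on $0$-handles and on
$1$-handles, compatibly with the product structure of the latter. In a
\deffont{handle decomposition} $\calH$ of $X=(M,L)$ we also require that $L$
misses the $0$- and $1$-handles, that it meets each $2$-handle in its cocore
or not at all, and that the $3$-handles are trivial balls.

The $1$-handles meet a $0$-handle $h$ in discs called \deffont{islands}, and
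the $2$-handles meet it in rectangles called \deffont{bridges}. These are the
thickened nodes and edges of a graph $\Gamma(h)\subset\partial h$. We say
that $\calH$ is \deffont{simple} if every $\Gamma(h)$ embeds topologically in
$K_4$, and we denote by $v(\calH)$ the number of $h$ with $\Gamma(h)$
homeomorphic to $K_4$.

\begin{lemma}\label{handle:lem}
The minimum of $v(\calH)$ over the simple handle decompositions of $X$ is
$c(X)$.
\end{lemma}

\begin{proof}
Triangulate a spine $P$ so that $L$ meets only interiors of triangles, each
at most once. Thicken the $k$-simplices to $k$-handles and take the
complementary balls as $3$-handles. Each $\Gamma(h)$ is the link in $P$ of
the corresponding $0$-simplex, so the decomposition is simple and $v$ counts
the vertices of $P$.

Conversely, let $\calH$ be simple. Take the cone on $\Gamma(h)$ in each
$0$-handle $h$, and the core $D^2\times\{0\}$ in each $2$-handle. In each
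$1$-handle take $D^1\times C$, where $C\subset D^2$ is the cone on the (at
most three) points of $\partial D^2$ along which these cores run. The union
$P$ of these pieces has the union of the handles of index at most $2$ as a
regular neighbourhood. Its link is $\Gamma(h)$ at the centre of $h$, and the
suspension of at most three points elsewhere. So $P$ is a spine with
$v(\calH)$ vertices.
\end{proof}

\paragraph{Normalization}
A system is \deffont{normal} with respect to $\calH$ if it misses the
$3$-handles and:
\begin{itemize}
\item[(a)] It meets each $2$-handle in discs $D^2\times\{t\}$;
\item[(b)] It meets each $1$-handle in strips
$D^1\times(\textrm{proper arc})$;
\item[(c)] It meets each $0$-handle in proper discs;
\item[(d)] No disc in~(c) has boundary running twice along the same bridge.
\end{itemize}

\begin{prop}\label{normal:prop}
Every unsplittable system can be made normal with respect to $\calH$ by
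moves.
\end{prop}

\begin{proof}
The $3$-handles are trivial balls, so any system can be isotoped off them.
Consider the systems obtainable by moves that miss the $3$-handles and are
transverse to the cocores of the $2$-handles. Choose one, $\calS$, of least
\emph{weight}, meaning the number of intersections with these cocores. We
first achieve (a)--(c) without changing the weight.

Expanding a thin neighbourhood of the cocore of each $2$-handle to fill the
handle gives~(a). Next make $\calS$ transverse to the cocore discs of the
$1$-handles, and remove the circles of intersection by compressions,
innermost first. Expanding thin neighbourhoods of these discs gives~(b). In
each $0$-handle $h$ take a slightly smaller ball $h'$, so that $\calS$
crosses the collar between $\partial h$ and $\partial h'$ in product annuli.
Compress along innermost discs of $\partial h'$ until $\calS$ misses
$\partial h'$. This turns each annulus into a disc. The components left
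inside $h'$ are $0$-spheres, and by Alexander's theorem we can delete them,
innermost first. This gives~(c).

Suppose that (d) fails at a bridge on $h$, belonging to a $2$-handle
$D^2\times D^1$. A segment $\{x\}\times D^1$ across the bridge defines a path
in the tree dual to the discs of $\calS\cap h$. This path uses some edge
twice, so somewhere it immediately backtracks. Thus two \emph{consecutive}
points $(x,s)$ and $(x,t)$ of $\calS$ on the segment lie on the same disc
$\Delta$. The subsegment $\{x\}\times[s,t]$ and an arc in $\Delta$ then bound
a proper disc in one of the balls into which $\calS$ cuts $h$. Extend this
disc by the rectangle $r\times[s,t]$, where $r$ is the radius of $D^2$ ending
at $x$. We get a disc $E$ whose boundary consists of the arc $E\cap\calS$ and
the arc $\beta=\{0\}\times[s,t]$ of the cocore.

Thicken $E$ to a ball $B$ that meets $\calS$ in a disc $F\subset\partial B$,
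and meets the cocores of the $2$-handles in the unknotted proper arc $\beta$.
The ball $B$ is trivial, whether or not $\beta\subset L$. Compress $\calS$
along the disc $D=\overline{\partial B\setminus F}$, which misses $L$, and
delete the resulting copy of $\partial B$. We obtain the system
$(\calS\setminus F)\cup D$, which misses the $3$-handles and has weight
smaller by $2$. This contradiction proves~(d).
\end{proof}

\paragraph{Cutting along a normal system}
The third inequality is a local count in the $0$-handles.

\begin{prop}\label{cut:prop}
If $\calS$ is normal with respect to a simple handle decomposition $\calH$ of
$X$, then $c(X_\calS)\leqslant v(\calH)$.
\end{prop}

\begin{proof}
By (a)--(c), the system cuts each handle of index at most $2$ into handles of
the same index. Together with the old $3$-handles and the caps, these form a
handle decomposition $\calH'$ of $X_\calS$. By Lemma~\ref{handle:lem} it is
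enough to show that $\calH'$ is simple and $v(\calH')\leqslant v(\calH)$.

Cut a $0$-handle with graph $\Gamma$ along one of its discs. The nodes of
$\Gamma$ have valence at most $3$, so by (b) and (d) the boundary of the disc
follows an embedded cycle $\gamma$ of $\Gamma$. It divides each island and
bridge along $\gamma$ into two parts, one on either side. The graphs of the
two resulting balls are therefore subgraphs $\Gamma_1,\Gamma_2$ of $\Gamma$
with $\Gamma_1\cap\Gamma_2=\gamma$, and in particular they embed in $K_4$.
Every embedding of $K_4$ in itself is onto, so if $\Gamma_1$, say, is
homeomorphic to $K_4$, then $\Gamma_1=\Gamma$ and $\Gamma_2=\gamma$. Hence
the number of copies of $K_4$ does not grow. The remaining discs still
satisfy~(d) for the new bridges, and we conclude by induction.
\end{proof}

\section{Complexity of roots, and additivity}

We can now put the three inequalities together.

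\begin{thm}\label{main:thm}
If $\Sigma$ is a $0$-sphere or an unsplittable $2$-sphere in a link-pair $X$,
separating or not, then $c(X_\Sigma)=c(X)$.
\end{thm}

\begin{proof}
By Lemma~\ref{handle:lem} there is a simple $\calH$ with $v(\calH)=c(X)$. By
Proposition~\ref{normal:prop}, moves turn $\Sigma$ into a system $\calS$
normal with respect to $\calH$. Propositions~\ref{glue:prop},
\ref{moves:prop}, and~\ref{cut:prop} give, in this order,
\[
c(X)\leqslant c(X_\Sigma)\leqslant c(X_\calS)\leqslant c(X).\qedhere
\]
\end{proof}

\paragraph{Roots}
A $0$- or $2$-sphere is \deffont{essential} if it is neither splittable nor
trivial. A \deffont{(0,2)-root} of $X$ is a pair that contains no essential
$0$- or $2$-sphere and arises from $X$ by successive surgeries along such
spheres. Applying Theorem~\ref{main:thm} to each surgery we get the theorem
of Pervova and Petronio:

\begin{thm}
Every $(0,2)$-root $Y$ of a link-pair $X$ satisfies $c(Y)=c(X)$.
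\end{thm}

\paragraph{Connected sums}
For $i\in\{0,2\}$, a sum $X_1\#_iX_2$ is formed by removing from each $X_j$ a
trivial ball bounded by an $i$-sphere, and gluing the two boundaries as
pairs. Surgery along the resulting sphere $\Sigma$ returns $X_1\sqcup X_2$.
For $i=2$ we denote by $K_j$ the link component of $X_j$ that meets the
removed ball.

\begin{cor}\label{add:cor}
One always has $c(X_1\#_0X_2)=c(X_1)+c(X_2)$. If for $j=1,2$ the component
$K_j$ meets no $1$-sphere in $X_j$, then also
$c(X_1\#_2X_2)=c(X_1)+c(X_2)$.
\end{cor}

\begin{proof}
By Theorem~\ref{main:thm} we only need $\Sigma$ to be unsplittable, which is
automatic for $i=0$. For $i=2$, a disc splitting $\Sigma$ would lie in one of
the $X_j$, and it would give there a $1$-sphere meeting $K_j$.
\end{proof}

For completeness we also derive the value of $c$ in the remaining case, which
was found in~\cite{PPS}. Write $X-K$ for the pair obtained from $X$ by
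erasing a component $K$ of the link.

\begin{cor}
If $K_1$ meets a $1$-sphere in $X_1$, then
$$c(X_1\#_2X_2)=c(X_1)+c(X_2-K_2).$$
\end{cor}

\begin{proof}
Suppose that a link component $K$ of a pair $X$ meets a $1$-sphere $\Omega$.
As in~\cite[Lemma 4.9]{PP}, consider the $0$-sphere bounding a regular
neighbourhood of $\Omega\cup K$. Surgery along it turns $X$ into
$Y\sqcup(S^2\times S^1,\{p\}\times S^1)$ for some $Y$, and it turns $X-K$
into $Y\sqcup(S^2\times S^1,\emptyset)$. For $q\neq p$, the polyhedron
$(S^2\times\{*\})\cup(\{q\}\times S^1)$ is a spine without vertices of both
pairs split off. So $c(X)=c(Y)=c(X-K)$ by Theorem~\ref{main:thm}.

This applies to $K_1$ in $X_1$. It also applies to the component $K$ of
$X=X_1\#_2X_2$ formed from $K_1$ and $K_2$, since the $1$-sphere can be
isotoped off the removed ball. As $X-K=(X_1-K_1)\#_0(X_2-K_2)$,
Corollary~\ref{add:cor} completes the proof.
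\end{proof}

\end{document}
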